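\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[margin=23mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\allowdisplaybreaks
\title[Two frozen rectangles]{A determinant formula for alternating sign matrices\\ with two frozen rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
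We enumerate the $n\times n$ alternating sign matrices that vanish on two corner rectangles. The rectangles have arbitrary sides and may lie at the same corner, at adjacent corners, or at opposite corners. Up to an explicit product, the twelfth power of the count is a determinant of size at most $24n$, built from the $56$-dimensional representation of $E_7$. This gives the exact two-point distribution of the frozen boundary and computes it in polynomial time. The formula holds for the inhomogeneous six-vertex model at $\Delta=\pm1/2$. An analogous formula of type $E_6$ evaluates one frozen rectangle at $\Delta=\pm1/\sqrt2$. With inhomogeneous weights, two further extensions are shown to be $\#\mathrm P$-hard: an arbitrary frozen Young diagram at $\Delta=\pm1/2$, and a single rectangle away from roots of unity.
\end{abstract}
\maketitle

\section{Introduction}
The number $A_n$ of alternating sign matrices (ASMs) of size $n$ is given by a product formula \cite{Z,Ku}. The count becomes much harder when a region next to a corner is required to be zero. For a square region, Colomo and Pronko conjectured a determinant \cite{CP24,CP}; see also Fischer and Reibnegger \cite{FR}. Li \cite{Li} proved the conjecture. Independently, Liao \cite{Liao} obtained a Pfaffian for one rectangle. Gangl \cite{Ga} has related ASMs with two triangular zero corners to alternating sign triangles.

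One frozen rectangle describes the frozen boundary at one point. The local scaling limit of the boundary is now known \cite{Liao,LZ}, but its multipoint part is obtained by Gibbs resampling and does not give a law at finite size. For several points near one corner there is the multiple integral of Colomo, Pronko and Sportiello \cite{CPS}, whose dimension grows with the frozen region. We know of no earlier determinant or Pfaffian for two general rectangles.

Theorem~\ref{thm:main} gives a determinant for every pair of corner rectangles, with row and column parameters. Theorem~\ref{thm:E6} treats one rectangle at the further anisotropies $\Delta=\pm1/\sqrt2$. These determinants represent a fixed power of the count, and they differ from the Colomo--Pronko matrix even for one square.

One would most like a formula for every frozen shape and every $\Delta$. Theorem~\ref{thm:hard} shows that, with row and column parameters, neither extension can be efficiently computable unless the permanent is. We do not settle three rectangles, the other roots of unity, or general shapes with homogeneous weights.

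The proof of the formulas has two parts. First, the count is written as the integral of three alternants, of ranks $2$, $3$ and $4$, divided by a Vandermonde determinant. Second, this integrand is identified with a correlation function in the basic representation of affine $E_7$, the numbers $2,3,4$ being the arm lengths of the $E_7$ diagram. Twelve copies of that representation can be compared with $56$ free fermions, and Wick's theorem then gives the determinant. For one rectangle the ranks are $2,3,2$. Two alternants of rank two combine into a Pfaffian by an identity from \cite{IOTZ}, which is the mechanism of \cite{Li} and was the starting point for this work. The principle that a power of a tau function is a determinant in a matrix representation appears in Cafasso and Wu \cite{CW}.

Section~\ref{sec:statement} defines the determinant and states the results. Section~\ref{sec:schur} establishes the polynomial identities, and Section~\ref{sec:integral} derives the multiple integrals. Section~\ref{sec:three} evaluates the integral of three alternants. Section~\ref{sec:closure} completes the proofs of the formulas, and Section~\ref{sec:hard} proves the hardness statements.

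\section{The enumeration problem and the determinant}\label{sec:statement}
\subsection{Weights}
An ASM is a square integer matrix whose partial row sums from the left and partial column sums from the top lie in $\{0,1\}$, and whose full row and column sums are $1$. Fix $p\ne0$, put $q=p^2$, assume $q^2\ne1$, and set
\[
 a(x,y)=px-p^{-1}y,\qquad b(x,y)=p^{-1}x-py .
\]
Attach parameters $X=(x_1,\dots,x_n)$ to the rows and $Y=(y_1,\dots,y_n)$ to the columns. At position $(i,j)$, an entry $1$ has weight $1$, and an entry $-1$ has weight $c^2=(q-q^{-1})^2x_iy_j$. A zero has weight $a(x_i,y_j)$ if its two partial sums agree, and $b(x_i,y_j)$ otherwise. Let $Z_\F(X;Y)$ be the total weight of the ASMs vanishing on a set $\F$ of positions, and let $Z=Z_\emptyset$.

This is the domain-wall six-vertex model, with $c^2=a^2+b^2-2\Delta ab$ and $\Delta=(q+q^{-1})/2$. The number of zeros is even. So is the number of $b$'s, because all partial row sums and all partial column sums have the same total. The sign of $b$, and hence of $\Delta$, is therefore immaterial. We use two special cases:
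\begin{itemize}
\item $h=3$: $p$ is a primitive cube root of unity, and $\Delta=\pm1/2$;
\item $h=4$: $p$ is a primitive sixteenth root of unity, and $\Delta=\pm1/\sqrt2$.
\end{itemize}
In both, $q^2$ has order $h$. Call $X,Y$ \emph{regular} if all $x_i$, $y_j$, $a(x_i,y_j)$, $b(x_i,y_j)$ are nonzero, and any two members of $X$, or of $Y$, with the same $h$th power are equal. All homogeneous weights with $abc\ne0$ at these values of $\Delta$ come from regular parameters. For $h=3$ and $x_i=y_j=1$, every ASM has weight $(-3)^{\binom n2}$.

The functions $a,b$, and the functions $\rho,\phi,f,g$ below, are extended to lists by taking the product over all members. We write
\[
 [X,Y]=\prod_{x\in X,\,y\in Y}(x-y),\qquad V(z)=\prod_{i<j}(z_j-z_i).
\]
The symbol $\doteq$ denotes equality up to a factor $\pm p^k$ that does not depend on the variables. Each contour integral includes the factor $dz/2\pi i$. Empty determinants are $1$.

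\subsection{The matrix}
For $d=3,4,5$, let $\LL_d$ consist of the triples $\alpha=(\alpha^1,\alpha^2,\alpha^3)\in\mathbb Z^2\oplus\mathbb Z^3\oplus\mathbb Z^d$ whose three blocks have the same coordinate sum, denoted $\deg\alpha$. Put
\begin{equation}\label{eq:lattice}
 (\alpha,\beta)=\sum_{k=1}^3\alpha^k\cdot\beta^k-\deg\alpha\deg\beta,\qquad
 \epsilon(\alpha,\beta)=(-1)^{\sum_k\sum_{i<j}\alpha^k_i\beta^k_j}.
\end{equation}
Write $\alpha_{ijk}=(\ee_i,\ee_j,\ee_k)$, where the $\ee_i$ are unit vectors. The vector $\alpha_{111}$ and the differences $\ee_{i+1}-\ee_i$ in each block form a basis whose Gram matrix is the Cartan matrix of $E_{d+3}$.

Now let $d=3$ or $4$, and embed $\LL_d$ in $\LL_{d+1}$ by appending a zero. Let $\M$ be the set of $\mu\in\LL_{d+1}$ with $(\mu,\mu)=2$ and last coordinate $1$. It has $27$ or $56$ elements, respectively, and their degrees lie between $0$ and $6$.

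The matrix depends on a finite union $\Gamma$ of disjoint circles, an injective holomorphic function $t(z)$ near $\Gamma$, holomorphic functions $u^1,u^2,u^3$ near $\Gamma$ with values in $\C^2,\C^3,\C^d$, and a vector $\Lambda=(\nn^1,\nn^2,\nn^3)\in\LL_d$ with nonnegative coordinates. For $\mu,\nu\in\M$, put
\[
 G(z)_{\mu\nu}=\epsilon(\alpha_{ijk},\nu)\,u^1_i(z)u^2_j(z)u^3_k(z)\quad\text{if }\mu-\nu=\alpha_{ijk},
\]
and let all other entries of $G(z)$ be zero. The matrix $H$ has rows $(\mu,i)$ with $0\le i<(\mu,\Lambda)$ and columns $(\nu,j)$ with $0\le j<-(\nu,\Lambda)$. With $k=\deg\mu-\deg\nu$ and $t_l=t(z_l)$, its entries are
\begin{equation}\label{eq:H}
 H_{(\mu,i),(\nu,j)}=\oint_{\Gamma^k}
 \frac{t_1^{\,i}\,\bigl(G(z_1)\cdots G(z_k)\bigr)_{\mu\nu}\,t_k^{\,j}}
 {(t_1-t_2)\cdots(t_{k-1}-t_k)}
\end{equation}
for $k\ge1$, and zero for $k\le0$. Each entry thus involves at most six integrations. We show in Section~\ref{sec:three} that the integrand is nonsingular and that $H$ is square.

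\subsection{The polynomial data}
Let $e_j=j+\lfloor j/(h-1)\rfloor$ for $j\ge0$. These are the nonnegative integers not congruent to $-1$ modulo $h$. For a list $U$ of $M$ numbers, define the Schur polynomial
\[
 S(U)=\det[u^{e_j}]_{u\in U,\,0\le j<M}\big/V(U).
\]
Let $\mathcal A_U$ be the space of polynomials in $z$ that are divisible by $[z,U]$ and contain only the monomials $z^{e_j}$. For $0\le i\le h-2$, choose a monic $P_i\in\mathcal A_U$ of least degree congruent to $i$ modulo $h$. One exists, since $z^i\prod_{u\in U}(z^h-u^h)\in\mathcal A_U$. For $m\ge0$, set
\[
 Q^U(z)=\frac{(P_0(z),\dots,P_{h-2}(z))}{[z,U]},\qquad
 \nn(U,m)_i=\#\{k\ge0:\deg P_i+hk<e_{M+m}\}.
\]
Suppose that $\nn(U,m)$ has sum $m$. Then exactly $M$ of the numbers $e_0,\dots,e_{M+m-1}$ are not of the form $\deg P_i+hk$. Let $\gamma(U,m)$ be the Schur polynomial $\det[u^e]/V(U)$ with these exponents. If the sum is not $m$, put $\gamma(U,m)=0$ and replace $\nn(U,m)$ by $(m,0,\dots,0)$.

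\subsection{The results}
Let $R_i$, for $i=1,2$, be a corner rectangle with $s_i$ rows and $r_i$ columns. We take $R_1$ at the top left, assume $r_i+s_i\le n$, and consider three positions of $R_2$:
\begin{itemize}
\item[NW:] top left, with $s_1\le s_2$;
\item[SE:] bottom right, with $s_1+s_2\le n$;
\item[SW:] bottom left, with $s_1+s_2\le n$.
\end{itemize}
Every other pair either admits no ASM or reduces to one of these by symmetry; see Section~\ref{sec:boundary}.

Let $F_i$ list the parameters of the columns meeting $R_i$, and $W_i$ those of the other columns. Split $X$ from top to bottom as $(X_1,X_0,X_2)$. Here $|X_1|=s_1$, while $|X_2|=n-s_2$ in case NW and $|X_2|=s_2$ otherwise. Put
\[
 \rho_i(x)=[qx,F_i][x,qW_i],\qquad f_1(z)=\frac1{[X_1,qz]\,\rho_1(qz)},\qquad m_1=s_1,\qquad U_1=X_1,
\]
and define the remaining data by the following table.
\[
\begin{array}{c|ccc}
 &\text{NW}&\text{SE}&\text{SW}\\ \hline
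 m_2&s_2&n-r_2-s_2&n-r_2-s_2\\
 U_0&X_0&(X_0,F_2)&(X_0,F_2)\\
 U_2&(X_2,Y)&(X_2,W_2)&(X_2,W_2)\\
 (\eta,\theta)&(q,q^2)&(q^{-1},1)&(q,q^2)\\
 f(z)/f_1(z)&\rho_2(qz)&[q^2z,W_2]&[z,W_2]\\
 1/g(w)&[X_0,qw]\,\rho_2(qw)&[qX_0,w][w,W_2]&[X_0,qw][w,W_2]\\
 C/\rho_1(X_1)&\rho_2(X_0)&[qX_2,F_2][qX_0,W_2]&[X_2,qF_2][X_0,qW_2]
\end{array}
\]
For small $\delta>0$, let $\Gamma_1$ and $\Gamma_2$ be the unions of the positively oriented circles $|z/y-1|=2\delta$ and $|z/y-1|=\delta$, respectively, over the distinct values $y$ in $Y$. For $h=3$, take $d=4$, $\Gamma=\Gamma_1\cup\Gamma_2$, $t=z^3$, $m=m_1+m_2$, and
\begin{equation}\label{eq:data}
\begin{array}{c|ccc}
 k&u^k\text{ on }\Gamma_1&u^k\text{ on }\Gamma_2&\nn^k\\ \hline
 1&Q^{U_0}(qz)&Q^{U_0}(z)&\nn(U_0,m)\\
 2&(1,\theta z,\theta^2z^2)&(1,z,z^2)&(\lceil\frac m3\rceil,\lceil\frac{m-1}3\rceil,\lceil\frac{m-2}3\rceil)\\
 3&f(z)\,(Q^{U_1}(z),0,0)&g(z)\,(0,0,Q^{U_2}(\eta z))&(\nn(U_1,m_1),\nn(U_2,m_2)).
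\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $h=3$, let $X,Y$ be regular, and define $H$ by \eqref{eq:H} and \eqref{eq:data}. Then $H$ has size at most $12m\le24n$, and
\[
 Z_{R_1\cup R_2}(X;Y)^{12}
 =\pm\bigl(C\,\gamma(U_0,m)\,\gamma(U_1,m_1)\,\gamma(U_2,m_2)\bigr)^{12}\det H .
\]
\end{theorem}

For $h=4$, write $Y^*=(q^3Y,q^5Y)$ and $\pi(Y)=\prod_{i<j}(y_i+y_j)$.

\begin{theorem}\label{thm:E6}
Let $h=4$ and let $X,Y$ be regular. Put $s=s_1$, $U=X_1^*$ and $U'=(x_{s+1},\dots,x_n,Y^*)$. Define $H$ by \eqref{eq:H} with $d=3$, $\Gamma=\Gamma_1$, $t=z^4$,
\[
 u^1=(1,z^2),\quad u^2=Q^U(z),\quad u^3=f_1(z)Q^{U'}(qz),\quad
 \Lambda=\bigl((\lceil\tfrac s2\rceil,\lfloor\tfrac s2\rfloor),\nn(U,s),\nn(U',s)\bigr).
\]
Then $H$ has size at most $6s$, and
\[
 Z_{R_1}(X;Y)^6\doteq\left(\frac{\rho_1(X_1)\,\gamma(U,s)\,\gamma(U',s)}{\pi(X_1)\pi(Y)}\right)^6\det H .
\]
\end{theorem}

For parameters in a fixed number field, both right sides can be evaluated in polynomial time (Section~\ref{sec:uniform}). The next theorem limits how far formulas with this property can extend.

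\begin{theorem}\label{thm:hard}
Fix an integer $e\ge1$ and a nonzero algebraic number $p$. Computing $Z_\F(X;Y)^e$ from $\F$ and $X,Y\in\mathbb Q(p)^n$ is $\#\mathrm P$-hard under polynomial-time Turing reductions in each of the following cases.
\begin{enumerate}
\item[(i)] $p$ is a primitive cube root of unity, $X,Y$ are regular, and $\F$ is an arbitrary Young diagram at the top-left corner.
\item[(ii)] $p$ is not a root of unity, and $\F$ is a single corner rectangle.
\end{enumerate}
\end{theorem}
Case (ii) includes every rational $\Delta$ other than $0,\pm\frac12,\pm1$.

\subsection*{The two-point law of the frozen boundary}
Let $B_n(R_1,R_2)$ count the ASMs that vanish on $R_1\cup R_2$. For a given corner, let $\lambda_s$ be the width of the largest zero rectangle with $s$ rows at that corner. Then $B_n(R_1,R_2)/A_n$ is the probability that $\lambda_{s_1}\ge r_1$ at the corner of $R_1$ and $\lambda_{s_2}\ge r_2$ at the corner of $R_2$. Put
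\[
 \sigma_M=\prod_{0\le i<j<M}\frac{\lfloor3j/2\rfloor-\lfloor3i/2\rfloor}{j-i},\qquad
 \chi=\begin{cases}s_2n&\text{(NW)},\\ s_1n+s_2r_2+(n-s_1-s_2)(n-r_2)&\text{(SE, SW)}.\end{cases}
\]
\begin{corollary}\label{cor:uniform}
With $H$ taken from Theorem~\ref{thm:main} at $x_i=y_j=1$,
\[
 B_n(R_1,R_2)=3^{(\chi-n(n-1))/2}\,\sigma_{|U_0|}\,\sigma_{|U_1|}\,\sigma_{|U_2|}\,|\det H|^{1/12}.
\]
In particular, the joint distribution of the frozen boundary of a uniform ASM at any two locations, on the same arc or on different arcs, can be computed exactly in time polynomial in $n$.
\end{corollary}

\section{Schur polynomials and their identities}\label{sec:schur}
\subsection{The Yang--Baxter input}
Consider $s\times n$ integer matrices with partial sums in $\{0,1\}$ and row sums $1$. The \emph{state} of such a matrix is the set of its $s$ columns with sum $1$. Let $\Psi(X';Y)$ be the vector of total weights indexed by states, where $X'$ lists the $s$ row parameters. We use the following standard consequences of the Yang--Baxter equation \cite{Ko,Ku,KMT}.
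\begin{itemize}
\item The vector $\Psi(X';Y)$ is symmetric in $X'$.
\item For generic $Y$, exchanging $y_j$ and $y_{j+1}$ multiplies $\Psi$ by an invertible matrix that is independent of $X'$ and changes a state only in columns $j,j+1$.
\item The function $Z_\F$ is symmetric in the parameters of two adjacent rows, or columns, that do not meet $\F$.
\end{itemize}
Every row contains a $1$, so $Z$ has degree less than $n$ in each $x_i$. If $x_1=qy_n$, then $b(x_1,y_n)=0$. This forces a $1$ at $(1,n)$, and the other entries in its row and column have weight $a$. Similarly, $x_1=y_1/q$ forces a $1$ at $(1,1)$. By symmetry and iteration we obtain Korepin's recursions
\begin{align}
 Z(X,qJ;Y,J)&=Z(X;Y)\,a(X,J)\,a(qJ,Y)\,N_+(J),\label{eq:rec+}\\
 Z(X,J/q;Y,J)&=Z(X;Y)\,b(X,J)\,b(J/q,Y)\,N_-(J).\label{eq:rec-}
\end{align}
For $J=(z_i)$, the last factors are $N_+=\prod_{i\ne j}a(qz_i,z_j)$ and $N_-=\prod_{i\ne j}b(z_i/q,z_j)$. Both satisfy $N_\pm\doteq\prod_{i\ne j}(q^2z_i-z_j)$.

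Reversing the rows, or the columns, interchanges $a$ and $b$, which amounts to replacing $p$ by $p^{-1}$. Since $a(x,y)=-b(y,x)$, transposition interchanges $X,Y$ and also replaces $p$ by $p^{-1}$. In particular, $Z$ is invariant under $p\mapsto p^{-1}$, and $Z(X;Y)=Z(Y;X)$.

\subsection{Evaluation at roots of unity}
The case $h=3$ of the next lemma is due to Stroganov \cite{St} and Okada \cite{Ok}.
\begin{lemma}\label{lem:schur}
We have $(-1)^{\binom n2}Z(X;Y)=S(X,Y)$ for $h=3$, and $(-1)^{\binom n2}\pi(Y)Z(X;Y)=S(X,Y^*)$ for $h=4$.
\end{lemma}
\begin{proof}
If $u_0,\dots,u_{h-1}$ are distinct and have the same $h$th power, then
\begin{equation}\label{eq:reduce}
 S(U,u_1,\dots,u_{h-1})=S(U)\,[U,u_0].
\end{equation}
To see this, use $e_{j+h-1}=e_j+h$ and subtract $u_0^h$ times column $j$ from column $j+h-1$, working from the right. The rows $u_1,\dots,u_{h-1}$ then vanish outside the first $h-1$ columns, where they form a Vandermonde matrix. In the remaining block, row $u$ has the factor $u^h-u_0^h$. Division by the full Vandermonde gives \eqref{eq:reduce}.

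The lemma holds for $n=1$. In size $n$, both sides are symmetric in $Y$ and have degree less than $n$ in $x_n$. It therefore suffices to compare them at $x_n=qy$, where $y=y_n$. Let $X^-,Y^-$ be the other parameters. By \eqref{eq:rec+}, $Z$ reduces to size $n-1$ with the factor $[X^-,y/q][q^2y,Y^-]$. By \eqref{eq:reduce} with $u_0=y/q$, the Schur polynomial for $h=3$ reduces with the factor $[X^-,y/q][Y^-,q^2y]$. For $h=4$ this factor is further multiplied by $\prod_{y'\in Y^-}(y'+y)$, because
\[
 (q^3y'-y/q)(q^5y'-y/q)=(y'+y)(y'-q^2y).
\]
Induction completes the proof.
\end{proof}

\subsection{Alternants of bounded rank}
Let $u$ be a vector-valued function, and let $\nn$ be a vector of nonnegative integers with sum $m$. Define
\[
 D_\nn(u)=\det\bigl[u_j(z_i)\,t(z_i)^k\bigr].
\]
The rows are $1\le i\le m$. The columns are the pairs $(j,k)$ with $0\le k<\nn_j$, in lexicographic order. We call the number of components of $u$ the \emph{rank} of this alternant.
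\begin{lemma}\label{lem:alternant}
For $t=z^h$ and $z=(z_1,\dots,z_m)$,
\[
 V(z)S(U,z)=\pm\gamma(U,m)\,D_{\nn(U,m)}(Q^U).
\]
\end{lemma}
\begin{proof}
The product $[z,U]V(z)S(U,z)$ is a determinant whose columns correspond to the monomials of degrees $e_0,\dots,e_{M+m-1}$. Its first $M$ rows are the successive divided differences at $U$, and its last $m$ rows are evaluations at the $z_i$. This remains valid when $U$ has repeated members.

The degrees of the nonzero elements of $\mathcal A_U$ are exactly the numbers $\deg P_i+hk$. Hence the polynomials $z^{hk}P_i$ of degree less than $e_{M+m}$ form a basis of the corresponding part of $\mathcal A_U$. There are at least $m$ of them, since divisibility imposes $M$ linear conditions. Replace the monomial of each such degree by $z^{hk}P_i$. This is a unitriangular column operation, and the new columns vanish in the first $M$ rows. If there are more than $m$ new columns, the determinant is zero. Otherwise it factors as $\pm\gamma(U,m)\,[z,U]\,D_{\nn(U,m)}(Q^U)$.
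\end{proof}

\section{From frozen rectangles to multiple integrals}\label{sec:integral}
\subsection{Expansion of the top rows}
Let $R$ be the top-left rectangle with $s$ rows and $r$ columns, where $r+s\le n$. Write $X=(X',X'')$ and $Y=(F,W)$ with $|X'|=s$ and $|F|=r$. An ASM vanishes on $R$ if and only if the state of its first $s$ rows avoids the first $r$ columns. Indeed, in that case the nonnegative partial sums of these rows at any column $j\le r$ add up to zero.

Let $T(X')$ be a linear combination of the components of $\Psi(X';Y)$, with coefficients independent of $X'$. Let $T_R(X')$ be the part contributed by states avoiding the first $r$ columns. The following is a form of the $F$-basis expansion of \cite{KMT}.
\begin{lemma}\label{lem:band}
For generic $Y$,
\begin{equation}\label{eq:band}
 T_R(X')=\sum_{\substack{J\sqcup K=W\\|J|=s}}
 \frac{Z(X';J)\,b(X',K)\,a(X',F)}{N_+(J)\,b(qJ,K)\,a(qJ,F)}\;T(qJ).
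\end{equation}
\end{lemma}
\begin{proof}
First use only the columns $W$. Reorder them so that $J$ comes first, and take the component of $\Psi$ at the state $\{1,\dots,s\}$. This is a linear functional of $\Psi(X';W)$, independent of $X'$, with value $Z(X';J)b(X',K)$. On $\Psi(qJ';W)$ it vanishes for $J'\ne J$, and it equals $N_+(J)b(qJ,K)\ne0$ for $J'=J$. The vectors $\Psi(qJ;W)$ are therefore a basis, and
\[
 \Psi(X';W)=\sum_J\frac{Z(X';J)\,b(X',K)}{N_+(J)\,b(qJ,K)}\,\Psi(qJ;W).
\]
On states avoiding the first $r$ columns, $\Psi(X';Y)=a(X',F)\Psi(X';W)$. It remains to show that $\Psi(qJ;Y)$ has no other components. Move $J$ to the last $s$ columns by exchanges within $W$, and order the rows so that $x_i=qy_{n+1-i}$. The entries $(i,n+1-i)$ are then successively forced to be $1$. The exchanges do not affect the first $r$ columns, which proves the claim.
\end{proof}
Take $T(X')=Z(X',X'';Y)$ and apply \eqref{eq:rec+} to $T(qJ)$. With
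\[
 \phi(y,y')=\frac{a(qy,y')}{b(qy,y')}=\frac{q^2y-y'}{q(y-y')},
\]
the result is
\begin{equation}\label{eq:sum}
 Z_R=a(X',F)\sum_{\substack{J\sqcup K=W\\|J|=s}}
 Z(X';J)\,Z(X'';F,K)\,b(X',K)\,a(X'',J)\,\phi(J,K).
\end{equation}

\subsection{Two integrals for one rectangle}
Let $h=3$ or $4$, and let $Y$ satisfy the regularity conditions. Put
\[
 \Theta(z)=\prod_{i\ne j}\frac{z_i-z_j}{q^2z_i-z_j},\qquad \rho(x)=[qx,F][x,qW],\qquad l=n-r-s .
\]
The next formulas are inhomogeneous forms of the integral representations in \cite{CP08,CDP}.
\begin{lemma}\label{lem:two}
Let $\Gamma'$ be $\Gamma_1$ or $\Gamma_2$. If the points $X'/q$ lie outside $\Gamma'$, then
\begin{equation}\label{eq:first}
 T_R(X')\doteq\frac{\rho(X')}{s!}\oint_{(\Gamma')^s}\Theta(z)\,
 \frac{Z(X';z)\,T(qz)}{[X',qz]\,\rho(qz)}.
\end{equation}
If the points $qX''$ lie outside $\Gamma'$, then
\begin{equation}\label{eq:second}
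 Z_R\doteq\frac{[qX',F][qX'',W]}{l!}\oint_{(\Gamma')^l}\Theta(w)\,
 \frac{Z(X',w/q;W)\,Z(X'';F,w)}{[qX'',w]\,[w,W]}.
\end{equation}
\end{lemma}
\begin{proof}
Keep the contours fixed and perturb $Y$ to be generic; both sides are continuous. Since $q^2$ is a nontrivial $h$th root of unity, regularity places the poles $z_j=q^2z_i$ and $z_i\in F/q^2$ outside the contour. Only the simple poles at $W$ contribute, and $\Theta$ vanishes if two variables select the same pole. At an ordered subset $J$, the residue of $\prod_{i\ne j}(z_i-z_j)/[z,W]$ is $1/[J,W\setminus J]$. Thus \eqref{eq:first} is \eqref{eq:band}.

Next, $b(y/q,y')=-q^{-1}a(qy',y)$, so \eqref{eq:rec-} gives
\[
 Z(X';J)\,b(X',K)\,a(qJ,K)\doteq Z(X',K/q;W)/N_-(K).
\]
Insert this and $a(X'',J)=a(X'',W)/a(X'',K)$ in \eqref{eq:sum}. The resulting sum over $K$ is the residue expansion of \eqref{eq:second}. In both calculations the suppressed factors depend only on the sizes of the lists, so they are common to all terms.
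\end{proof}
By symmetry, \eqref{eq:second} also holds for a bottom-right rectangle, with $X'$ and $F$ the parameters of the lines meeting it. For a bottom-left rectangle it holds with $q$ replaced by $q^{-1}$. This replacement changes $\Theta$ only by a factor $\pm p^k$.

\subsection{Two rectangles}
\begin{proposition}\label{prop:integral}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:double}
 Z_{R_1\cup R_2}\doteq\frac C{m_1!\,m_2!}\oint_{\Gamma_1^{m_1}}\oint_{\Gamma_2^{m_2}}
 \Theta(z)\Theta(w)\,
 \frac{S(U_1,z)\,S(U_0,qz,w)\,S(U_2,\eta w)}{[q^2\theta^{-1}z,w]}\,f(z)g(w).
\end{equation}
\end{proposition}
\begin{proof}
In all three cases, whether an ASM vanishes on $R_2$ is determined by the state of its first $s_1$ rows and the entries below them. We may therefore apply \eqref{eq:first} on $\Gamma_1$ to $R_1$ and $T(X')=Z_{R_2}(X',X_0,X_2;Y)$. This supplies $\rho_1(X_1)$, $\Theta(z)$, $Z(X_1;z)$ and the factors $f_1(z_i)$. It remains to expand $T(qz)$ on $\Gamma_2$.

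In case NW, use \eqref{eq:first} with $X'=(qz,X_0)$:
\[
 T(qz)\doteq\frac{\rho_2(X_0)\rho_2(qz)}{m_2!}\oint\Theta(w)\,
 \frac{Z(qz,X_0;w)\,Z(qw,X_2;Y)}{[z,w]\,[X_0,qw]\,\rho_2(qw)}.
\]
In the other cases, use \eqref{eq:second} with $X'=X_2$ and $X''=(qz,X_0)$. With $\hat q=q$ for SE and $\hat q=q^{-1}$ for SW, this gives
\[
 T(qz)\doteq\frac{[\hat qX_2,F_2][\hat qX_0,W_2][\hat qqz,W_2]}{m_2!}\oint\Theta(w)\,
 \frac{Z(X_2,w/\hat q;W_2)\,Z(qz,X_0;F_2,w)}{[\hat qqz,w]\,[\hat qX_0,w]\,[w,W_2]}.
\]
The contour conditions hold by regularity, and because $z$ and $q^2z$ lie outside $\Gamma_2$ for $z\in\Gamma_1$. Lemma~\ref{lem:schur} replaces each $Z$ by $\pm S$, and the table in Section~\ref{sec:statement} records the remaining factors.
\end{proof}

\section{The integral of three alternants}\label{sec:three}
This section concerns arbitrary data $\Gamma,t,u^1,u^2,u^3,\Lambda$ as in \eqref{eq:H}. Put $m=\deg\Lambda$, and let $\ell=6$ for $d=3$ and $\ell=12$ for $d=4$.
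\begin{theorem}\label{thm:three}
The matrix $H$ is square of size at most $\ell m$, and
\begin{equation}\label{eq:three}
 \left(\frac1{m!}\oint_{\Gamma^m}
 \frac{D_{\nn^1}(u^1)\,D_{\nn^2}(u^2)\,D_{\nn^3}(u^3)}{V(t_1,\dots,t_m)}\right)^{\ell}=\pm\det H ,
\end{equation}
with a sign depending only on $\Lambda$ and the ordering of the rows and columns.
\end{theorem}

\subsection{The finite-dimensional algebra}
The sign $\epsilon$ in \eqref{eq:lattice} is bimultiplicative, and
\[
 \epsilon(\alpha,\beta)\epsilon(\beta,\alpha)
 =(-1)^{3\deg\alpha\deg\beta-\sum_k\alpha^k\cdot\beta^k}=(-1)^{(\alpha,\beta)}.
\]
Such a sign defines the simple Lie algebra $\g$ with root lattice $\LL_d$ \cite[Chapter~6]{FLM}. Its root vectors satisfy $[E_\alpha,E_\beta]=\epsilon(\alpha,\beta)E_{\alpha+\beta}$ when $(\alpha,\beta)=-1$, and $[E_\alpha,E_{-\alpha}]=\epsilon(\alpha,\alpha)\alpha$.

In the algebra of $\LL_{d+1}$, the vectors $E_\mu$ with $\mu\in\M$ span a $\g$-module. It is the $27$-dimensional module of $E_6$ or the $56$-dimensional module of $E_7$, and has Dynkin index $\ell$. We identify elements of $\g$ with their matrices in this basis. Thus $\tr(xy)=\ell\,(x,y)$ and, for $\alpha,\beta\in\LL_d$,
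\begin{equation}\label{eq:index}
 \sum_{\mu\in\M}(\mu,\alpha)=0,\qquad \sum_{\mu\in\M}(\mu,\alpha)(\mu,\beta)=\ell\,(\alpha,\beta).
\end{equation}
The transpose of $E_\alpha$ is $\epsilon(\alpha,\alpha)E_{-\alpha}$, and
\[
 G(z)=\sum_{i,j,k}u^1_i(z)u^2_j(z)u^3_k(z)\,E_{\alpha_{ijk}} .
\]
The first identity in \eqref{eq:index} shows that $H$ is square, of size $\frac12\sum_\mu|(\mu,\Lambda)|$. For a root $\alpha$ of $\g$ we have $|(\mu,\alpha)|\le1$, so $\sum_\mu|(\mu,\alpha)|=2\ell$. Since $\Lambda$ is a sum of $m$ roots $\alpha_{ijk}$, the size is at most $\ell m$.

\begin{lemma}\label{lem:square}
We have $G(z)^2=0$. Consequently the integrand in \eqref{eq:H} is holomorphic near $\Gamma^k$.
\end{lemma}
\begin{proof}
Identify the span of the $E_{\alpha_{ijk}}$ with $\C^2\otimes\C^3\otimes\C^d$. If $\beta=\ee_i-\ee_{i'}$ lies in one block, then $\epsilon(\beta,\cdot)$ depends only on that block. Hence $\ad E_\beta$ acts as a signed matrix unit on the corresponding tensor factor. The exponentials of these operators generate the action of $SL_2\times SL_3\times SL_d$. The decomposable tensor $G(z)$ is therefore conjugate to a multiple of a root vector $E_\alpha$. Finally, $E_\alpha^2=0$, because $(\alpha,\mu)=-1$ implies $(\alpha,\mu+\alpha)=1$. Thus $G(z)G(z')$ vanishes at $z=z'$, which cancels the simple zero of $t(z)-t(z')$.
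\end{proof}

\subsection{Two modules of the same level}
Let $\hat\g$ be the untwisted affine algebra of $\g$. For $x\in\g$, write $x(t)=\sum_kx_{(k)}t^{-k-1}$ for its current. We use two standard modules. Both are graded by an energy which $x_{(k)}$ lowers by $k$. Both are defined over $\mathbb R$ and have an inner product for which the adjoint of $x_{(k)}$ is $(x^T)_{(-k)}$ when $x$ is real.

The first is the level-one module $\mathcal B$ of Frenkel and Kac \cite{FK}, \cite[Chapter~7]{FLM}. Its subspace of weight $\beta\in\LL_d$ has least energy $(\beta,\beta)/2$, attained only on the multiples of a unit vector $|\beta\rangle$. If the roots $\beta_1,\dots,\beta_m$ have sum $\Lambda$, then
\begin{equation}\label{eq:FK}
 \langle\Lambda|E_{\beta_m}(t_m)\cdots E_{\beta_1}(t_1)|0\rangle
 =\prod_{i<j}\epsilon(\beta_j,\beta_i)\,(t_j-t_i)^{(\beta_i,\beta_j)},
\end{equation}
expanded in $|t_m|>\dots>|t_1|$.

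The second is the fermionic Fock space $\mathcal W$ \cite{KP}. It has generators $\psi_{\mu,i},\psi^*_{\mu,i}$ for $\mu\in\M$ and $i\in\mathbb Z$. The only nonzero anticommutators are $\{\psi_{\mu,i},\psi^*_{\mu,-1-i}\}=1$. Generators with $i<0$ annihilate the vacuum. Those with $i\ge0$ have energy $i+\frac12$, and their monomials give an orthonormal basis. With $\psi_\mu(t)=\sum_i\psi_{\mu,i}t^i$, and likewise for $\psi^*$, the currents
\[
 x(t)=\sum_{\mu,\nu}x_{\mu\nu}:\!\psi_\mu(t)\psi^*_\nu(t)\!:
\]
define an action of $\hat\g$. Its level is $\ell$, because $\tr(xy)=\ell\,(x,y)$. Let $\Omega\in\mathcal W$ be the monomial containing $\psi_{\mu,i}$ for every row $(\mu,i)$ of $H$, and $\psi^*_{\nu,j}$ for every column $(\nu,j)$.

\begin{lemma}\label{lem:compare}
Apply the same product of currents to the vacua of $\mathcal B^{\otimes\ell}$ and $\mathcal W$. The coefficient of $|\Lambda\rangle^{\otimes\ell}$ in the first result equals the coefficient of $\Omega$ in the second, up to a sign independent of the currents.
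\end{lemma}
\begin{proof}
Both vacua are highest weight vectors of level $\ell$ and $\g$-weight zero. The submodules they generate are unitary, hence irreducible. There is therefore a real isometry between these submodules that intertwines $\hat\g$ and matches the vacua. Their weights are invariant under the affine Weyl group. Translation by $\Lambda$ shows that both contain a nonzero vector of weight $\ell\Lambda$ and energy $\ell(\Lambda,\Lambda)/2$ \cite[\S6.5 and Proposition~10.1]{Kac}.

In each ambient module, the vectors with this weight and energy form a line. In $\mathcal B^{\otimes\ell}$, suppose the tensor factors have weights $\beta_1,\dots,\beta_\ell$. Then $\sum\beta_i=\ell\Lambda$ and $\sum(\beta_i,\beta_i)\le\ell(\Lambda,\Lambda)$. This forces $\beta_i=\Lambda$ for every $i$, with least energy in each factor.

In $\mathcal W$, let $n_\mu$ be the number of $\psi_\mu$'s minus the number of $\psi_\mu^*$'s in a monomial. Its energy is at least $\frac12\sum n_\mu^2$, with equality for exactly one monomial with these $n_\mu$. The weight condition gives $\sum n_\mu(\mu,\Lambda)=\ell(\Lambda,\Lambda)$. By \eqref{eq:index},
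\[
 \sum_\mu\bigl(n_\mu-(\mu,\Lambda)\bigr)^2=\sum_\mu n_\mu^2-\ell(\Lambda,\Lambda)\le0,
\]
so the monomial is $\Omega$. The two unit vectors therefore belong to the submodules, and the isometry sends $|\Lambda\rangle^{\otimes\ell}$ to $\pm\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
Put $G_i=G(z_i)$. Laplace expansion in groups of columns gives
\[
 D_\nn(u)=\sum_{k_1,\dots,k_m}(-1)^{\inv(k)}\prod_iu_{k_i}(z_i)\prod_{\substack{i<j\\k_i=k_j}}(t_j-t_i),
\]
where the word $k$ has content $\nn$ and $\inv$ counts inversions. Multiply three such expansions. A triple of words is a sequence of roots $\beta_1,\dots,\beta_m$ of the form $\alpha_{ijk}$, with sum $\Lambda$. The inner product $(\beta_i,\beta_j)$ is one less than the number of blocks in which these two roots agree. The inversion signs multiply to $\prod_{i<j}\epsilon(\beta_j,\beta_i)$. Hence \eqref{eq:FK} gives
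\begin{equation}\label{eq:boson}
 \langle\Lambda|G_m(t_m)\cdots G_1(t_1)|0\rangle
 =\frac{D_{\nn^1}(u^1)D_{\nn^2}(u^2)D_{\nn^3}(u^3)}{V(t)}.
\end{equation}

Now apply $G_N(t_N)\cdots G_1(t_1)$ to the vacuum of $\mathcal B^{\otimes\ell}$. The coefficient of $|\Lambda\rangle^{\otimes\ell}$ vanishes unless $N=\ell m$. For this $N$, it is a sum of products of $\ell$ functions \eqref{eq:boson}, indexed by the $N!/m!^\ell$ distributions of the variables among the tensor factors. Integration over $\Gamma^N$ and division by $N!$ give the left side of \eqref{eq:three}.

In $\mathcal W$, use Wick's theorem with the contraction $1/(t-t')$ between $\psi_\mu^*(t)$ and $\psi_\mu(t')$. A closed chain of contractions contains the trace of a product of $G$'s. This trace is zero, since $G$ raises the degree. What remains is a sum over partitions of $\{1,\dots,N\}$ into linearly ordered blocks. A block $(l_1,\dots,l_k)$ contributes
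\[
 \sum_{\mu,\nu}\sum_{i,j\ge0}
 \frac{t_{l_1}^{\,i}\,(G_{l_1}\cdots G_{l_k})_{\mu\nu}\,t_{l_k}^{\,j}}
 {(t_{l_1}-t_{l_2})\cdots(t_{l_{k-1}}-t_{l_k})}\;\psi_{\mu,i}\psi^*_{\nu,j},
\]
and these contributions commute. Only the generators occurring in $\Omega$ affect its coefficient, so we discard the others. Each term can be integrated separately, by Lemma~\ref{lem:square}. After division by $N!$ and summation over $N$, the exponential formula gives
\[
 \exp\Bigl(\sum H_{(\mu,i),(\nu,j)}\,\psi_{\mu,i}\psi^*_{\nu,j}\Bigr)|0\rangle .
\]
The coefficient of $\Omega$ is $\pm\det H$. By Lemma~\ref{lem:compare}, the two integrands have the same expansion in $|t_N|>\dots>|t_1|$, up to the fixed sign. They therefore agree as rational functions of the $t_i$, which proves \eqref{eq:three}.\qed

\section{The main theorems and boundary cases}\label{sec:closure}
\subsection{Proof of Theorem~\ref{thm:main}}
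For $h=3$ we have $(q^2z-z')(q^2z'-z)=-q^2(z^2+zz'+z'^2)$. Hence
\[
 \Theta(z)\doteq V(z)^3/V(z^3),
\]
where powers of a list are taken memberwise. Apply Lemma~\ref{lem:alternant} to the three Schur polynomials in \eqref{eq:double}. Multiplying a variable by $q$ or $\eta$ does not change its cube. The polynomial $S(U_0,qz,w)$ thus produces $D_{\nn^1}(u^1)$. The other two, together with $f(z)g(w)$, produce the block diagonal determinant $D_{\nn^3}(u^3)$. Apart from the three constants $\gamma$, the remaining factor is
\[
 \frac{V(z)V(w)}{V(z^3)V(w^3)\,[qz,w]\,[q^2\theta^{-1}z,w]}
 \doteq\frac{V(\theta z,w)}{V(z^3,w^3)}.
\]
Here we used that $q$, $q^2\theta^{-1}$ and $\theta$ are the three cube roots of unity. Sorting the exponents of the Vandermonde matrix modulo $3$ gives $V(\theta z,w)=\pm D_{\nn^2}(u^2)$.

We have obtained the symmetric integrand of \eqref{eq:three}. On $(\Gamma_1\cup\Gamma_2)^m$, the factor $D_{\nn^3}(u^3)$ vanishes unless exactly $m_1$ variables lie on $\Gamma_1$. The normalization $1/m!$ therefore becomes $1/(m_1!m_2!)$. Regularity makes $z^3$ injective near $\Gamma$, so Theorem~\ref{thm:three} applies. The suppressed factor $\pm p^k$ disappears in the twelfth power.\qed

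\subsection{Proof of Theorem~\ref{thm:E6}}
Use \eqref{eq:first} with $T(X')=Z(X',X'';Y)$. For $h=4$ we have $(q^2z-z')(q^2z'-z)=-q^2(z^2+z'^2)$, so
\[
 \Theta(z)\doteq V(z)^2\,V(z^2)/V(z^4),\qquad V(z^2)=\pm D_{\nn^1}(u^1).
\]
By Lemma~\ref{lem:schur},
\[
 Z(X_1;z)=Z(z;X_1)=\pm\frac{S(U,z)}{\pi(X_1)},\qquad T(qz)=\pm\frac{S(U',qz)}{\pi(Y)}.
\]
The denominators are nonzero by regularity. Lemma~\ref{lem:alternant} converts the two Schur polynomials, together with $V(z)^2$, into $D_{\nn^2}(u^2)$ and $D_{\nn^3}(u^3)$, with $f_1$ absorbed in the latter. The relation $(qz)^4=-z^4$ changes only signs of columns. Theorem~\ref{thm:three} with $d=3$ gives the formula.\qed

\subsection{Boundary cases}\label{sec:boundary}
If $r_i+s_i>n$, no state of size $s_i$ avoids $r_i$ columns, and no ASM vanishes on $R_i$. An empty rectangle is treated as $R_1$ with $s_1=r_1=0$ in case NW, after moving the other rectangle to the top left.

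Suppose both rectangles are nonempty. The symmetries of the square preserve regularity and act on the weights as described in Section~\ref{sec:schur}. Two rectangles at one corner can be moved to the top left and numbered so that $s_1\le s_2$. Rectangles at adjacent corners can be moved to the left side. If then $s_1+s_2>n$, they cover the first column, and no ASM exists. For opposite corners, the inequalities $r_i+s_i\le n$ imply $s_1+s_2\le n$ or $r_1+r_2\le n$. Transposition reduces the second alternative to the first.

\subsection{Uniform weights and evaluation}\label{sec:uniform}
Let $h=3$ and $U=(1,\dots,1)$, of length $M$. Weyl's dimension formula gives $S(U)=\sigma_M\ne0$, so $\mathcal A_U$ has no nonzero element of degree less than $e_M$. We may take $P_0,P_1$, in the appropriate order, to be the monic multiples of
\[
 \sum_{k\in E}\frac{z^k}{\prod_{k'\in E\setminus\{k\}}(k-k')},\qquad
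 E=\{e_0,\dots,e_{M-1},e\},\quad e\in\{e_M,e_{M+1}\}.
\]
These are divisible by $(z-1)^M$, because a divided difference of order $M$ annihilates polynomials in $k$ of degree less than $M$. Thus $\gamma(U,m)=\sigma_M$ for all $m$. The constant $C$ is a product of $\chi$ factors of modulus $\sqrt3$. Division by the common weight of an ASM gives the formula in Corollary~\ref{cor:uniform}.

For regular parameters in a fixed number field, $Q^U$ and $\gamma(U,m)$ are computed by linear algebra in dimension $O(n)$. Each entry of $H$ is a sum over at most $(2n)^6$ choices of circles. By Lemma~\ref{lem:square}, variables on the same circle may be moved to slightly different radii. Each summand is then an iterated residue, in at most six variables, of an explicit rational function of degree $O(n)$. It is obtained by differentiating and substituting, one variable at a time. The number of variables is bounded, so all degrees and bit sizes stay polynomial. Hence $\det H$ is computable in polynomial time. Taking a nonnegative twelfth root completes the proof of Corollary~\ref{cor:uniform}.\qed

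\section{Arbitrary diagrams and generic anisotropy}\label{sec:hard}
We prove Theorem~\ref{thm:hard} by reduction from the permanent of a zero-one matrix, which is $\#\mathrm P$-hard \cite{Va}.

\subsection{Interpolation}
Suppose that a polynomial of polynomially bounded degree can be evaluated outside an explicit list of polynomially many hyperplanes. It can then be evaluated at any point, by interpolation on a line joining that point to one outside the hyperplanes. Interpolation also gives its restriction to any explicit polynomial curve of polynomially bounded degree, and hence all coefficients of that restriction. The same applies to rational functions with explicit denominators. We use these operations a bounded number of times in succession.

Let $\lambda$ be a top-left Young diagram lying strictly above the antidiagonal. Put
\[
 \widetilde Z_\lambda=Z_\lambda\Big/\prod_{(i,j)\in\lambda}a(x_i,y_j),
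\]
which is a polynomial. An oracle for $Z_\lambda^e$, restricted to regular inputs in case (i), evaluates $\widetilde Z_\lambda^e$ everywhere. At $x_i=qy_{n+1-i}$ only the antidiagonal permutation contributes, so $\widetilde Z_\lambda$ has a known value, nonzero for generic $Y$. On a line through such a point we can extract the polynomial $e$th root with the correct normalization. We may therefore assume that $\widetilde Z_\lambda$ itself can be evaluated.

\subsection{Young diagrams}
Let $W$ list the columns that do not meet $\lambda$, and let $\lambda^-$ be $\lambda$ without its first row. The polynomial $\widetilde Z_\lambda$ is symmetric in $W$ and has degree less than $|W|$ in $x_1$. Its value at $x_1=qy$, for $y\in W$, is found as in \eqref{eq:rec+}. Lagrange interpolation gives
\begin{equation}\label{eq:peel}
 \widetilde Z_\lambda=\sum_{y\in W}b(x_1,W\setminus y)\,\phi(y,W\setminus y)\,a(X\setminus x_1,y)\,
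 \widetilde Z_{\lambda^-}(X\setminus x_1;Y\setminus y).
\end{equation}
Take $n=m+m^2$. From right to left, divide the columns into groups $J,K^{(1)},\dots,K^{(m)}$ of size $m$. Write $J=(z_1,\dots,z_m)$ and $K_i=(K^{(1)},\dots,K^{(i)})$. For $i\le m$, give row $i$ the parameter $x$ and freeze it outside $J\cup K_i$. Give the remaining rows the parameters $K_m/q$.

Apply \eqref{eq:peel} $m$ times. Terms with $y\in K_m$ vanish, because $a(y/q,y)=0$. The leading coefficient in $x$ is, up to a power of $p$, the explicit product $N_-(K_m)\,a(K_m/q,J)$ times
\[
 \sum_{\sigma\in S_m}\prod_{i<k}\phi(z_{\sigma(i)},z_{\sigma(k)})\prod_i\phi(z_{\sigma(i)},K_i).
\]
Put $z_j=L^j$ and $K^{(i)}=(c_{ij}L^j)_j$, with $c_{ij}\ne1$. The function $\phi(y,y')$ tends to $q$ as $y/y'\to\infty$, and to $q^{-1}$ as $y/y'\to0$. As $L\to\infty$, the sum therefore tends to $q^{-\binom m2}$ times
\begin{equation}\label{eq:qper}
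 \sum_\sigma q^{2\inv(\sigma)}\prod_iA_{i\sigma(i)},\qquad
 A_{ij}=q^{i(2j-m-1)}\prod_{k\le i}\phi(1,c_{kj}).
\end{equation}
Since $\phi(1,c)$ is a M\"obius function of $c$, every matrix $A$ outside $2m^2$ explicit hyperplanes arises in this way. We can thus evaluate the sum \eqref{eq:qper} for every $A$.

Hung and Kuo \cite{HK} proved modular counting hardness for such inversion-weighted permanents. For a cube root of unity there is the following direct reduction from the permanent. Take a bipartite graph with $N$ vertices on each side and edge set $E$. Let $E_1,E_2$ be copies of $E$, sorted by right and left endpoint, respectively. Index the rows of $A$ by the left vertices, then $E_1$, then $E_2$. Index its columns by $E_1$, then $E_2$, then the right vertices. For each edge $e=ij$, with copies $e_1,e_2$, place a $1$ at
\[
 (i,e_1),\quad(e_1,e_1),\quad(e_1,e_2),\quad(e_2,e_2),\quad(e_2,j),
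\]
and put zeros elsewhere.

The nonzero terms of \eqref{eq:qper} correspond to the perfect matchings $\pi$ of the graph. A matched edge uses the first, third and fifth positions, and an unmatched edge uses the other two. The matched edges contribute $3\inv(\pi)$ inversions among themselves, and the unmatched edges contribute none. A matched and an unmatched edge contribute exactly one inversion for each of $E_1,E_2$. Hence $\inv(\sigma)=3\inv(\pi)+2N(|E|-N)$. As $q^3=1$, the sum is a known root of unity times the number of perfect matchings. This proves (i).

\subsection{One rectangle}
Now suppose that $\kappa=q^2$ is not a root of unity. Let $W=W_+\sqcup W_-$ be a set of distinct nonzero numbers, no two of which have ratio $\kappa$. For $K\subset W$, write $K_\pm=K\cap W_\pm$. We first show that, for arbitrary weights $v_y$, we can evaluate
\begin{equation}\label{eq:gas}
 \Sigma=\sum_{K\subset W}\frac{\phi(K_+,K_-)}{\prod_{y\ne y'\in K}\phi(y,y')}\prod_{y\in K}v_y .
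\end{equation}
The product in the denominator is over ordered pairs. It suffices to treat each value of $s=|W|-|K|$ separately.

Let $0^s$ denote a list of $s$ zeros. In \eqref{eq:sum}, divided by $a(X',F)$, take $X'=0^s$, $F=(0^s,F')$ and $X''=(X_0,F'/q)$, where $|X_0|=|W|$. Remove $F'$ by \eqref{eq:rec-} and divide by the explicit factors independent of $K$. We can then evaluate
\begin{equation}\label{eq:aux}
 \sum_{\substack{J\sqcup K=W\\|J|=s}}Z(0^s;J)\,Z(X_0;0^s,K)\,b(0^s,K)\,a(X_0,J)\,\phi(J,K)\,b(F'/q,K)\,a(F'/q,J).
\end{equation}
Take $X_0=(qW_+,(1+\delta)W_-/q)$. Let $F'$ consist of
\[
 y+\delta\ \ (y\in W),\qquad \kappa y+\delta v'_y\ \ (y\in W_+),\qquad \kappa y+\delta^2v'_y\ \ (y\in W_-).
\]
Each $y\in W_+$ contributes a factor $\delta$, and each $y\in W_-$ a factor $\delta^2$, whether it belongs to $J$ or to $K$. In the second case it also contributes $v'_y$.

Call a function of $K$ \emph{separable} if it is an explicit nonzero constant times a product of explicit nonzero factors over $y\in K$. If all row parameters, or all column parameters, are zero, only permutation matrices contribute to $Z$. Hence $Z(0^s;J)=Z(J;0^s)\doteq\prod_{y\in J}y^{s-1}\sum_{\sigma\in S_s}\kappa^{\inv(\sigma)}$, and the last sum is nonzero. At $\delta=0$, remove first $K_+$ by \eqref{eq:rec+} and then $K_-$ by \eqref{eq:rec-}. This gives
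\begin{align*}
 Z(X_0;0^s,K)={}&Z(qJ_+,J_-/q;0^s)\,a(qK_+,0^s)\,b(K_-/q,0^s)\\
 &\times\prod_{y\in K_+}\frac{a(X_0,y)}{a(qy,y)}\prod_{y\in K_-}\frac{b(X_0,y)}{b(y/q,y)}\cdot\phi(K_+,K_-),
\end{align*}
which is a separable multiple of $\phi(K_+,K_-)$. Also
\[
 \phi(J,K)=\prod_{y\in K}\phi(W\setminus y,y)\Big/\prod_{y\ne y'\in K}\phi(y,y').
\]
The coefficient of $\delta^{|W_+|+2|W_-|}$ in \eqref{eq:aux} is therefore a known nonzero multiple of the required part of $\Sigma$, with each $v_y$ a known nonzero multiple of $v'_y$.

We next group the points of $W$ into strings. For $1\le i,j\le N$ and generic $\tau_{ij}$, let the string $(i,j)$ consist of
\[
 \tau_{ij}\,\kappa^k(1+k\delta^2),\qquad -i\le k<N+j .
\]
Place its points with $k<j$ in $W_-$ and the others in $W_+$. In \eqref{eq:gas}, two points of the same sign interact through $1/(\phi(y,y')\phi(y',y))$. Points $y\in W_-$ and $y'\in W_+$ interact through $1/\phi(y,y')$. As $\delta\to0$, consecutive points of a string give a factor of order $\delta^{-2}$, and all other pairs have finite nonzero limits.

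Give the interior points of each string weight $\delta^2$, and its endpoints weights $\delta$ and $\delta w_{ij}$. A maximal run of chosen points containing $k$ endpoints then has order $\delta^{2-k}$. Only unions of complete strings survive at $\delta=0$. We absorb the nonzero internal factor of each string into $w_{ij}$. By scaling all the $w_{ij}$, we isolate the terms with exactly $N$ strings.

For the string $(i,j)$, put $\alpha=\tau_{ij}\kappa^{-i}$, $\beta=\tau_{ij}\kappa^j$ and $\xi=\tau_{ij}\kappa^{N+j}$. Use primes for a second string. The product of all interactions between the two strings telescopes to
\begin{equation}\label{eq:pair}
 q^{N(i+j+i'+j')}\,
 \frac{(\alpha-\alpha')(\beta-\beta')}{(\alpha-\beta')(\beta-\alpha')}\,
 \frac{(\beta-\beta')(\xi-\xi')}{(\beta-\xi')(\xi-\beta')}
 \prod_{k=0}^{N-1}\frac{(\alpha-\kappa^k\beta')(\alpha'-\kappa^k\beta)}{(\beta-\kappa^k\beta')(\beta'-\kappa^k\beta)} .
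\end{equation}
Set $\tau_{ij}=1+\varepsilon i+\varepsilon^2j$, and let $\varepsilon\to0$. Every vanishing factor in \eqref{eq:pair} is a constant multiple of $\tau_{ij}-\tau_{i'j'}$. If $j=j'$, three numerator factors and two denominator factors vanish. If $j\ne j'$, one denominator factor vanishes, and it is cancelled exactly when $i=i'$. Thus there is a pole precisely when $i\ne i'$ and $j\ne j'$, and this pole is simple.

For $j>j'$, the singular denominator combines with $\alpha-\alpha'$ to give
\[
 \frac{\alpha-\alpha'}{\beta-\kappa^{j-j'}\beta'}\sim\frac{\kappa^{-i}-\kappa^{-i'}}{\varepsilon\,\kappa^j\,(i-i')},
\]
which is symmetric in $i,i'$. The residue of \eqref{eq:pair} consequently has the form
\[
 g_1(i,i')\,g_2(j,j')\,g_0(i,j')\,g_0(i',j),
\]
with explicit nonzero factors and with $g_1,g_2$ symmetric.

A set of $N$ strings contributes to the coefficient of $\varepsilon^{-\binom N2}$ only if it is the graph of a permutation. For such a set, the products of $g_1$ and $g_2$ over all pairs are constant. The product of the factors $g_0$ is $\prod_{i,j}g_0(i,j)$, divided by the product of $g_0(i,j)$ over the chosen strings. The coefficient is therefore a known nonzero multiple of $\per\bigl(w_{ij}/g_0(i,j)\bigr)$. The $w_{ij}$ are arbitrary, which proves (ii).\qed

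\appendix
\section{Small cases}
Formula \eqref{eq:double} was checked by hand for $n=3$ and $x_i=y_j=1$ in each of the three positions. For two unit squares in position SE, we have $|C|=27$, which is also the modulus of the weight of an ASM. Up to a root of unity, the integral is
\[
 \partial_z\partial_w\left.\frac{3(q^2z-1)(q^2w+1)(1+2qz+2w+qzw)}{(qz-1)(q^2w-1)(q^2z-w)}\right|_{z=w=1}.
\]
Its modulus is $4$, in agreement with direct enumeration. Two unit squares in position SW give $3$. The $1\times2$ and $2\times1$ rectangles in position NW give $1$. The proofs do not use these checks, and no machine verification is claimed.

\end{document}
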